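# A shorter proof that Rössler flows near c = 5.7 have SRB measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caby proved that the Rössler flow has Hénon-like attractors with SRB measures for a positive-measure set of parameters within $6\cdot10^{-5}$ of $c=5.7$. His proof certifies a quadratic homoclinic tangency, its unfolding speed, and a non-resonance condition, using two validated programs. We show that analyticity makes the last two certifications unnecessary. What remains is a short argument and a proper subset of the interval inequalities checked by the first program.

## 1. Introduction

Consider the Rössler system
$$\dot x=-(y+z),\qquad \dot y=x+0.2\,y,\qquad \dot z=0.2+z(x-c).\tag{1}$$

**Main Theorem.** *There is $c_*$ with $|c_*-5.7|<5.47\cdot10^{-5}$ with the following property. For every $\varepsilon>0$, there is a positive-measure set of $c\in(c_*-\varepsilon,c_*+\varepsilon)$ for which (1) has a Hénon-like strange attractor supporting an ergodic SRB measure whose basin has positive Lebesgue measure in $\mathbb R^3$. In particular, such parameters have positive measure in $(5.7-6\cdot10^{-5},\,5.7+6\cdot10^{-5})$.*

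**Previous work.** Symbolic dynamics and a trapping region at $c=5.7$ are established in [Z] and [KMWZ]. The Main Theorem is due to Caby [C], whose proof is the only one I know. He verifies every hypothesis of the Mora–Viana theorem at one tangency of the period-one saddle.

**What is new.** We show that those hypotheses hold automatically for other saddles at nearby parameters (Proposition 1). This changes the proof as follows.

| Ingredient of [C] | Here |
|---|---|
| Non-resonance of the multipliers, which needs a second program built on a different library (Kv) | Removed |
| Bounds on the $c$-derivatives of both invariant manifolds | Removed |
| Enclosure of the unfolding speed through 25 iterates | Removed |
| Two contraction arguments in function spaces, followed by regularity proofs | One short lemma |

The only addition is Proposition 1, which involves no numerics.

**What is not new.** The proof is still computer-assisted. Section 4.1 lists its numerical input: finite-time bounds on solutions of (1) and their derivatives, which do not refer to invariant manifolds. I take these bounds from the CAPD run reported in [C], and I have not rerun it. No lemma or proposition of [C] is used in the proof. Like [C], we quote the classical theorem on generic tangencies (Theorem A below).

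**Sources of ideas.** Proposition 1 combines the Palis–Takens rescaling [PT] with the parameter scaling near Misiurewicz points of Eckmann–Epstein [EE] and McMullen [Mc]. McMullen also allows a zero of any order. Rescalings without linearisation appear in [Ro, GST]. Takens [T] and, in the complex case, Dujardin [D] obtain generic tangencies from degenerate analytic ones. Their hypotheses on the multipliers are of the kind we want to avoid checking, and we do not use their theorems.

## 2. Definitions and the quoted theorem

All planar maps below are diffeomorphisms between open sets, except the limit map $Q_\mu$ in Section 3.

As in [MV, C], a *strange attractor* is a compact invariant set whose stable set has non-empty interior and which contains a dense orbit with a positive Lyapunov exponent. It is *Hénon-like* if it is produced by the Mora–Viana renormalisation near a homoclinic tangency. For the flow, one takes the saturation of such an attractor of the Poincaré map. An *SRB measure* has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

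Let $p_c$ be a saddle of a family $f_c$. Take a regularly parametrised arc $\gamma(s,c)$ of $W^u(p_c)$ and a regular equation $\ell(\cdot,c)=0$ for an arc of $W^s(p_c)$. Put $g(s,c)=\ell(\gamma(s,c),c)$. A *quadratic homoclinic tangency* is a point $(s_*,c_*)$ where
$$g=g_s=0,\qquad g_{ss}\ne0 .$$
The critical point then continues as $s(c)$. Set $G(c)=g(s(c),c)$. Locally, the zeros of $G$ are exactly the parameters at which the two arcs are tangent.

The tangency *unfolds generically* if $G'(c_*)\neq0$. It is *isolated* if $c_*$ is an isolated zero of $G$. Neither notion depends on the coordinates or on the chosen point of the homoclinic orbit.

**Theorem A** ([MV, Theorem A and §2], [BY], [BV]; see also [WY, Theorem 9]). *There is an integer $k_0$ with the following property. Let a $C^\infty$ family $F_\mu$ generically unfold a quadratic homoclinic tangency of a saddle fixed point at $\mu_0$. Suppose that the multipliers satisfy $0<\kappa<1<\lambda$, $\kappa\lambda<1$, and $\kappa^i\lambda^j\ne1$ for $1\le i,j\le k_0$.*

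*Then every neighbourhood of $\mu_0$ contains a positive-measure set of $\mu$ for which an iterate of $F_\mu$ has a Hénon-like strange attractor supporting an ergodic SRB measure. Almost every point of the attractor's stable set lies in the basin of this measure.*

This is also the form used in [C]. Non-resonance serves only to give a finitely smooth linearisation. For planar saddles the order required does not depend on the multipliers ([S]; see also the introduction of [B]).

## 3. An isolated analytic tangency suffices

**Proposition 1.** *Let $f_c$ be a real-analytic family with a saddle fixed point whose multipliers $\lambda_c,\kappa_c$ satisfy*
$$\lambda_{c_*}<-1,\qquad |\kappa_{c_*}\lambda_{c_*}^3|<1 .$$
*Suppose that this saddle has an isolated quadratic homoclinic tangency at $c_*$. Then there are parameters arbitrarily close to $c_*$ at which some iterate of the family satisfies the hypotheses of Theorem A.*

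*Proof.* Translate so that $c_*=0$. We first show that suitably rescaled return maps converge to the quadratic family.

**Step 1: passing the saddle.** Straighten the local invariant manifolds, and linearise $f_c$ on the unstable one by Koenigs' theorem. Both operations are analytic, including in $c$. In the new coordinates,
$$f_c(x,y)=\bigl(\lambda_c\,x\,(1+yA(x,y,c)),\ yB(x,y,c)\bigr).$$
Fix $\theta$ with $|\kappa_0|<\theta<|\lambda_0|^{-3}$. After a dilation, and for $c_0$ small, $A$ and $B$ are holomorphic near the complex polydisc $|x|,|y|\le2$, $|c|\le c_0$. On this polydisc we may assume $|A|\le(1-\theta)/3$, $|B|\le\theta$ and $|\lambda_c|>1$.

For $|t|,|y|\le1$ put $(x_j,y_j)=f_c^j(\lambda_c^{-n}t,y)$. By induction on $j\le n$,
$$|y_j|\le\theta^j,\qquad x_j=\lambda_c^{j-n}\,t\prod_{i<j}\bigl(1+y_iA(x_i,y_i,c)\bigr).$$
Indeed, the product is within $e^{1/3}-1<\frac12$ of $1$, so the orbit stays in the polydisc.

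For fixed $i$, $(x_i,y_i)\to f_c^i(0,y)$ uniformly as $n\to\infty$. The $i$-th factor is $1+O(\theta^i)$, uniformly in $n$. Writing $\Phi_n(t,y,c)=x_n$, we therefore have
$$\Phi_n(t,y,c)\to t\,H(y,c)\quad\text{uniformly},\qquad |H-1|\le\tfrac12 .\tag{2}$$
By Cauchy's estimates, all derivatives converge locally uniformly in the interior.

**Step 2: choosing a centre.** Choose points $(s_*,0)$ and $(0,y_*)=f_0^N(s_*,0)$ on the orbit of tangency, with $0<s_*<\frac14$ and $|y_*|<1$. The sign of $s_*$ can be arranged because $\lambda_0<0$.

Near $(s_*,0)$ write $f_c^N(x,y)=(g(x,y,c),h(x,y,c))$. Let $s(c)$ be the critical point of $g(\cdot,0,c)$. Then
$$g(s(c)+\xi,y,c)=G(c)+q(c)\xi^2+O(|\xi|^3+|y|),\qquad q(0)\ne0.\tag{3}$$
Since the tangency is isolated, $G(c)=c^mG_1(c)$ with $m\ge1$ and $G_1(0)\ne0$.

From now on take $n$ of the parity for which $t_n(c):=\lambda_c^nG(c)$ is positive for small $c>0$. For large $n$ there is a least $\bar c_n>0$ with $t_n(\bar c_n)=1$, and $\bar c_n\to0$ exponentially. The function
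$$c\longmapsto \Phi_n\bigl(t_n(c),h(s(c),0,c),c\bigr)-s(c)$$
equals $-s_*<0$ at $0$, and is at least $\frac12-s(\bar c_n)>0$ at $\bar c_n$. Let $c_n\in(0,\bar c_n)$ be a zero. With $\tau_n=t_n(c_n)$ and $h_n=h(s(c_n),0,c_n)$, we get
$$\Phi_n(\tau_n,h_n,c_n)=s(c_n),\qquad nc_n\to0,\qquad \tau_n\to\tau:=\frac{s_*}{H(y_*,0)}\in(0,\tfrac12).\tag{4}$$

**Step 3: rescaling.** Put $\eta=\lambda_{c_n}^{-n}$ and
$$c=c_n(1+\eta\nu),\qquad x=s(c)+\eta X,\qquad y=\eta^3Y .$$
The following estimates are uniform for $(X,Y,\nu)$ in bounded subsets of $\mathbb C^3$.

By (4), $c-c_n=o(\eta/n)$. Hence
$$\lambda_c^n=\eta^{-1}(1+o(\eta)),\qquad G(c)=\eta\tau_n\bigl(1+m\eta\nu+o(\eta)\bigr),\qquad s(c)=s(c_n)+o(\eta).$$
With (3), this gives
$$\lambda_c^n\,g(x,y,c)=\tau_n+\eta\bigl(q(0)X^2+m\tau\nu\bigr)+o(\eta),$$
$$h(x,y,c)=h_n+\eta\,h_x(s_*,0,0)X+o(\eta).$$

By Step 1,
$$f_c^{N+n}(x,y)=\bigl(\Phi_n(\lambda_c^ng,h,c),\ O(\theta^n)\bigr).$$
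Expand $\Phi_n$ at $(\tau_n,h_n,c_n)$ using (2) and (4), and note that $\theta^n/|\eta|^3\to0$. In the coordinates $(X,Y)$, the map $f_c^{N+n}$ becomes
$$(X,Y)\longmapsto(\alpha X^2+\beta X+ms_*\nu,\ 0)+o(1),$$
where $\alpha=H(y_*,0)q(0)\ne0$ and $\beta=\tau H_y(y_*,0)h_x(s_*,0,0)$.

Set $Z=\alpha X+\beta/2$ and $\mu=\alpha ms_*\nu+\beta/2-\beta^2/4$. Call the resulting maps $R_{n,\mu}$. They converge to
$$Q_\mu(Z,Y)=(Z^2+\mu,\,0),$$
locally uniformly in complex $(Z,Y,\mu)$, and hence with all derivatives. The parameter $c$ is a non-constant real affine function of $\mu$. For bounded $\mu$, it tends to $0$ as $n\to\infty$.

**Step 4: a generic, non-resonant tangency.** The construction of this tangency is classical; compare [BD, Example 1.2].

Near $\mu=-2$, the map $Q_\mu$ has the fixed point $(\omega_\mu,0)$, where $\omega_\mu=(1+\sqrt{1-4\mu})/2$. Its multipliers are $2\omega_\mu$ and $0$. Its local stable manifold lies in $Z=\omega_\mu$, and its local unstable manifold lies in $Y=0$.

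At $\mu=-2$, the backward orbit $0,\sqrt2,\sqrt{2+\sqrt2},\dots$ tends to $\omega_{-2}=2$. So a fixed iterate maps an arc of the local unstable manifold diffeomorphically onto a segment around the origin. Two iterates later, the displacement from the stable manifold is
$$\Psi(Z,\mu)=(Z^2+\mu)^2+\mu-\omega_\mu .$$
At $(0,-2)$ we have
$$\Psi=\Psi_Z=0,\qquad\Psi_{ZZ}=-8,\qquad\Psi_\mu=-\tfrac83 .$$
Thus $(\Psi,\Psi_Z)$ has a non-degenerate zero there.

Local invariant manifolds of a hyperbolic fixed point vary continuously with the family in the $C^2$ topology, jointly in position and parameter. This holds also for non-invertible maps [Ru, §6]. So the zero persists: for large $n$, the family $R_{n,\mu}$ generically unfolds a quadratic homoclinic tangency at some $\mu_n\to-2$. Its unstable arc is regularly parametrised because $R_{n,\mu}$ is a diffeomorphism onto its image.

The multipliers of this saddle for $R_{n,\mu_n}^2$ are positive and tend to $0$ and $16$. For large $n$ they therefore satisfy $\kappa^i\lambda^j<1$ for all $1\le i,j\le k_0$. Hence $f_c^{2(N+n)}$ satisfies the hypotheses of Theorem A at the corresponding parameter. ∎

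## 4. An isolated tangency in the Rössler family

### 4.1 The numerical input

Let $P_c$ be the first return map of (1) to $\Sigma=\{x=0,\ \dot x>0\}$, in the coordinates $(y,z)$. We restrict it to the open set where the return time is locally continuous. There it is a diffeomorphism onto its image, analytic in the point and in $c$.

The computation in [C, §5.2–5.3] for the interval called $J_3$ there (program `tangency_57_n16a.cpp`) fixes
$$J=[c_L,c_R]\subset(5.70005464309,\ 5.70005464312).$$
It also fixes an invertible matrix $E$, positive constants $L,L_s<10^{-4}$ and $K,K_s$, and
$$\delta=7\cdot10^{-4},\qquad r=10^{-6},\qquad s_0=5.97418\ldots\cdot10^{-4},\qquad s_\pm=s_0\pm10^{-11}.$$

A *horizontal curve of width $d$* is an analytic graph $v=w(u)$, $|u|<d$, with
$$w(0)=0,\qquad |w'|\le L,\qquad |w''|\le K .$$
A *vertical curve of width $d$* is an analytic graph $u=\sigma(v)$, $|v|<d$, with
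$$\sigma(0)=0,\qquad |\sigma'|\le L_s,\qquad |\sigma''|\le K_s .$$

We use the following four facts, valid for all $c\in J$.

**(N1)** In a fixed box, $P_c$ has a unique fixed point $p_c\approx(-8.381,0.0296)$, which lies in the interior. Moreover,
$$-2.41<\operatorname{tr}DP_c(p_c)<-2.40,\qquad|\det DP_c(p_c)|<10^{-10}.$$

Write $f_c(u,v)=E^{-1}\bigl(P_c(p_c+E(u,v)^T)-p_c\bigr)=(\phi,\psi)$.

**(N2)** Along any horizontal curve of width at most $\delta$, with dots denoting $d/du$ along the curve,
$$|\dot\phi|>2,\qquad|\dot\psi|\le L|\dot\phi|,\qquad|\dot\phi\ddot\psi-\ddot\phi\dot\psi|\le K|\dot\phi|^3 .$$

**(N3)** On $[-r,r]^2$ we have $L_s|\psi_u|+|\psi_v|<1$. For any vertical curve $\sigma$, put $e=\phi-\sigma\circ\psi$. Wherever $e$ is defined in this square,
$$e_u\ne0,\qquad|e_v|\le L_s|e_u|,\qquad|e_{uu}e_v^2-2e_{uv}e_ue_v+e_{vv}e_u^2|\le K_s|e_u|^3 .$$

**(N4)** Let $w$ be any horizontal curve of width $\delta$ tangent at $0$ to the unstable eigenvector. Let $\sigma$ be any vertical curve of width $r$. For $s\in[s_-,s_+]$, the point $(U,V)=f_c^{25}(s,w(s))$ is defined and $|V|<r$. The function $g(s)=U-\sigma(V)$ satisfies
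$$-10^{12}<g''<0,\qquad g'(s_-)>0>g'(s_+),$$
$$g(s_0)<-10^{-7}\ \text{ if }c=c_L,\qquad g(s_0)>10^{-7}\ \text{ if }c=c_R .$$

**Where these are certified.** The inequalities involve only the 2-jets of $w$ and $\sigma$, which the program replaces by intervals. In (N4) it uses $|w(s)|\le t_0s+Ks^2/2$ and $|w'(s)|\le t_0+Ks$, where $t_0$ is a computed bound on the slope of the unstable eigenvector. Its output therefore holds for all the curves described, whether or not they are invariant. The labels and values below are those of [C, §4 and Table 1].

| Fact | Certified output |
|---|---|
| (N1) | Krawczyk test; trace in $[-2.4039731272,-2.4039731256]$; determinant in $[-1.97,1.98]\cdot10^{-11}$ |
| (N2) | Interval checks (U1), with lower bound $2.39$, (U3) and (U4), on $[-\delta,\delta]\times[-10^{-5},10^{-5}]$ |
| (N3) | Interval checks (S7), (S2), (S4), (S5), in that order |
| (N4), domain | $\lvert V\rvert\le2.43\cdot10^{-9}$ |
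| (N4), shape | $g''\in[-3.21014,-3.21010]\cdot10^{11}$; $g'(s_-)\ge4.137$; $g'(s_+)\le-1.313$ |
| (N4), signs | $g(s_0)\le-1.7142\cdot10^{-7}$ at $c_L$; $g(s_0)\ge1.7143\cdot10^{-7}$ at $c_R$ |

### 4.2 The invariant manifolds

By (N1), the characteristic polynomial of $Df_c(0)$ changes sign between $-3$ and $-2$. Hence the multipliers satisfy
$$-3<\lambda_c<-2,\qquad|\kappa_c\lambda_c^3|<9\cdot10^{-10}.\tag{5}$$
In particular $p_c$ is a saddle, and it depends analytically on $c$.

**Lemma 2.** *For $c\in J$, $W^u(0)$ contains a horizontal curve $w_c$ of width $\delta$, tangent at $0$ to the unstable eigenvector. Likewise, $W^s(0)$ contains a vertical curve $\sigma_c$ of width $r$. Both depend analytically on $c$.*

*Proof.* The image of a horizontal curve has slope $\dot\psi/\dot\phi$ and second derivative $(\dot\phi\ddot\psi-\ddot\phi\dot\psi)/\dot\phi^3$. So (N2) gives:

(a) *The image of a horizontal curve of width $d\le\delta$ contains one of width $\min(2d,\delta)$.*

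Let $\vartheta\in(0,1)$ bound $L_s|\psi_u|+|\psi_v|$ on $[-r,r]^2\times J$. Then:

(b) *The preimage of a vertical curve of width $d\le r$ contains one of width $\min(d/\vartheta,r)$.*

To prove (b), follow the level curve $e=0$ from the origin by solving $du/dv=-e_v/e_u$. By (N3), the solution satisfies $|u'|\le L_s$ and $|u''|\le K_s$. Along it, $|u|\le L_s|v|$ and $|\psi|\le\vartheta|v|$. It therefore stays inside the square and inside the domain of $e$ while $|v|<\min(d/\vartheta,r)$. This proves (b).

At the origin, $|\phi_u|>2$ and $|\psi_v|<1$. So the $u$-axis is transverse to $W^s(0)$, and the $v$-axis is transverse to $W^u(0)$. Apply (a) repeatedly to the $u$-axis and (b) to the $v$-axis. By the inclination lemma [PT, Appendix 1], the resulting curves converge in $C^2$ near $0$ to the local unstable and stable manifolds. These analytic manifolds are thus horizontal and vertical curves of some small width.

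Finitely many further applications of (a) and (b) extend them to widths $\delta$ and $r$. The local manifolds are analytic in $c$, and each extension preserves this by the implicit function theorem. ∎

### 4.3 The tangency

Apply (N4) to $w_c$ and $\sigma_c$. The resulting function $g(s,c)$ is analytic and strictly concave in $s$, and $g_s$ changes sign on $[s_-,s_+]$. It therefore has a unique critical point $s(c)\in(s_-,s_+)$, and $G(c)=g(s(c),c)$ is analytic on $J$.

Taylor's formula at $s(c)$ gives
$$|G(c)-g(s_0,c)|\le\tfrac12\cdot10^{12}\cdot10^{-22}<10^{-10}.$$
Hence $G(c_L)<0<G(c_R)$, and $G$ has a zero $c_*\in(c_L,c_R)$. This zero is isolated, because $G$ is analytic and not identically zero.

Thus $P_c$ has an isolated quadratic homoclinic tangency at $c_*$. Since $c_*\in J$, we have $|c_*-5.7|<5.47\cdot10^{-5}$.

## 5. Proof of the Main Theorem

Fix $\varepsilon>0$. By (5) and Section 4.3, Proposition 1 applies at $c_*$. Theorem A then gives a positive-measure set of $c\in(c_*-\varepsilon,c_*+\varepsilon)$ for which an iterate $F=P_c^k$ has a Hénon-like strange attractor $\Lambda$ with an ergodic SRB measure $\rho$.

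It remains to make the standard passage to the flow $\varphi^t$. The set $\bigcup_{j<k}P_c^j\Lambda$ is a Hénon-like strange attractor of $P_c$, so its saturation is one for the flow. Let $T$ be the $k$-th return time, which is continuous and positive near $\Lambda$. Define a probability $\hat\rho$ on the saturation by
$$\int\chi\,d\hat\rho=\frac{\int\bar\chi\,d\rho}{\int T\,d\rho},\qquad\bar\chi(q)=\int_0^{T(q)}\chi(\varphi^tq)\,dt .$$

This is the image of the suspension of $\rho$, so it is invariant and ergodic. Its transverse Lyapunov exponents are those of $\rho$ divided by $\int T\,d\rho$. Its local unstable manifolds project diffeomorphically along flow lines onto those of $F$, which preserves absolute continuity. So $\hat\rho$ is an SRB measure.

Let $q$ be attracted to $\Lambda$ and lie in the basin of $\rho$. For continuous $\chi$, the Birkhoff averages of $\bar\chi$ and $T$ at $q$ converge to their $\rho$-integrals. Hence the flow line of $q$ lies in the basin of $\hat\rho$. Such points $q$ have positive area in $\Sigma$, and the flow is transverse to $\Sigma$. The basin of $\hat\rho$ therefore has positive volume.

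The last assertion of the theorem follows by taking $\varepsilon=5\cdot10^{-6}$. ∎

**Remark.** Caby also certifies a generic quadratic tangency at $c\approx5.6995796$, with $\lambda\approx-2.404$ and $|\kappa\lambda|<2\cdot10^{-10}$. He draws no SRB conclusion there, because non-resonance was checked only to order 28. Proposition 1 applies to this tangency too, so every neighbourhood of that parameter also contains a positive-measure set of SRB parameters.
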